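\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsfonts}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\s{\sigma}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dis}{{\rm dis}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[The sharp constant in the sampling principle]
{The sharp constant in the Magyar--Stein--Wainger sampling principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The sampling principle of Magyar, Stein, and Wainger transfers operator-valued Fourier multipliers supported in the unit cube from $L_p(\R^d)$ to $\ell_p(\Z^d)$. Its authors asked whether the constant in this principle is independent of the dimension. We show that the best constant is $2^d$, and we find its exact value for each fixed $1\le p\le\infty$. For maximal operators on $\ell_2(\Z^d)$, the best constant is $2^{d/2}$. For multipliers supported in a cube with side $\s$, the logarithm of the best constant has order $d\s^2$ in the operator-valued case and order $d\s^{1+\min(p,q)}$ in the scalar case, where $p\ne2$ and $1/p+1/q=1$. We also find its asymptotics for multipliers supported in a Euclidean ball.
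\end{abstract}

\maketitle

\section{Introduction}

Transference principles are a basic tool of discrete harmonic analysis. They reduce an estimate on the lattice $\Z^d$ to an estimate on $\R^d$, where dilations, rotations, and curvature are available. The standard setting is as follows. Let $X$ and $Y$ be finite-dimensional Banach spaces, let $m$ be a bounded $\mathcal L(X,Y)$-valued function supported in the cube $Q=[-\frac12,\frac12]^d$, and let $K$ be its inverse Fourier transform. One compares the operators
\begin{equation}\label{ops}
Tf(x)=\int_{\R^d}K(x-y)f(y)\dd y\quad\text{and}\quad
T_\dis a(n)=\sum_{l\in\Z^d}K(n-l)a(l).
\end{equation}
The sampling principle of Magyar, Stein, and Wainger~\cite[Proposition~2.1]{MSW} states that
\begin{equation}\label{msw}
\|T_\dis\|_{\ell_p(\Z^d;X)\to\ell_p(\Z^d;Y)}\le C\,\|T\|_{L_p(\R^d;X)\to L_p(\R^d;Y)},\quad 1\le p\le\infty,
\end{equation}
where $C$ depends only on $d$. The freedom in the choice of $X$ and $Y$ is essential in applications. Thus, $X=\C$ and $Y=\ell_\infty$ give maximal operators, while other choices give square functions and variational seminorms.

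Relations of this type go back to Plancherel and P\'olya~\cite{PP} and to the work on restriction and periodization of multipliers (see, e.g.,~\cite{deL,Jo,AC}). In~\cite{MSW}, inequality~\eqref{msw} was used to prove the discrete spherical maximal theorem. It is also an ingredient of the Ionescu--Wainger multiplier theory (see, e.g.,~\cite{IW,KMSZ}), and it was extended to real interpolation spaces in~\cite{MSZ}.

The proof in~\cite{MSW} gives $C=3^dA^2$, where $A\ge1$ is a further constant depending on~$d$. In Remark~(1) after their Proposition~2.1, Magyar, Stein, and Wainger asked whether $C$ can be taken independent of $d$, or even equal to~$1$. The question is natural in the study of dimension-free bounds for discrete maximal functions (see, e.g.,~\cite{BMSW,MSzW}), where the case $p=2$ is of particular interest. As we recall, an unpublished note of Kova\v c, which we could not consult, gives a negative answer for scalar multipliers and $p$ close to~$1$, and we claim no novelty for that statement. Scalar examples say nothing about $p=2$, since in this case the two norms in~\eqref{msw} coincide. To our knowledge, neither the best constant in~\eqref{msw} nor its exponential rate of growth has been determined.

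In this paper, we find the best constant. Let $S_p(\Omega)$ be the least $C$ such that~\eqref{msw} holds, with a given $p$, for all $X$, $Y$, and all $m$ supported in $\Omega\subset Q$. We prove that (see Theorem~\ref{th1})
\begin{equation}\label{i1}
S_p(Q)=\Big(\|\cos\pi t\|_{L_p[0,1]}\,\|\cos\pi t\|_{L_q[0,1]}\Big)^{-d},\quad \frac1p+\frac1q=1,
\end{equation}
for all $d\in\N$ and $1\le p\le\infty$. In particular, the best constant valid for all $p$ is $S_2(Q)=2^d$. The answer to the above question remains negative in the two main special cases. Namely, for the analogous constants $S_p^{\max}$ and $S_p^{\rm sc}$ corresponding to maximal operators and to scalar multipliers, we obtain (see Theorems~\ref{th2} and~\ref{th4})
\begin{equation}\label{i2}
S_2^{\max}(Q)=2^{d/2}\quad\text{and}\quad
\log S_p^{\rm sc}(\s Q)\asymp d\s^{1+\min(p,q)},\quad p\ne2,\quad 0<\s\le1.
\end{equation}
For the ball $B_{1/2}$ inscribed in $Q$, the growth is slower (see Theorem~\ref{th5}):
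\begin{equation}\label{i3}
S_p(B_{1/2})=\exp\Big(\big(\pi/\sqrt6+o(1)\big)\sqrt d\Big),\quad 1<p<\infty,\quad d\to\infty.
\end{equation}
The constants implied in~\eqref{i2} depend only on $p$. The exact values of $S_p^{\rm sc}(Q)$ and $S_p^{\max}(Q)$ for $p\ne2$ are not determined here.

Our upper estimates use a quasi-interpolation scheme, in which samples are replaced by weighted local averages and the weights are tied by a compatibility condition on the spectrum. For such conditions and for the periodic $\mathcal L_p$-norms that appear below, see~\cite{KKS,KP}; the non-periodic norms come from~\cite{JM}. The device of inverting a local average on band-limited functions by a measure with alternating signs is due to Donoho and Logan~\cite{DL}; see also~\cite{No,HL}. The lower estimates are based on matrix kernels formed by the translates of a single trigonometric polynomial.

Section~2 fixes the notation. Section~3 contains general upper and lower estimates for $S_p(\Omega)$. The main results are collected in Section~4: Subsection~4.1 treats the cube~$Q$, Subsection~4.2 deals with smaller cubes and scalar multipliers, and Subsection~4.3 concerns balls.

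\section{Basic notation}

For $x,y\in\R^d$, we write $(x,y)$ for the inner product and $|x|$ for the Euclidean norm, and we set $B_\rho=\{x:|x|\le\rho\}$. The characteristic function of a set $U$ is $\chi_U$. Throughout, $1\le p\le\infty$ and $1/p+1/q=1$. The Fourier transform is
$$
\h f(\xi)=\int_{\R^d}f(x)\ee^{-2\pi\ii(x,\xi)}\dd x,
$$
the spectrum of $f$ is the support of $\h f$, and $\|\mu\|$ is the total variation of a measure~$\mu$. The letters $c$ and $C$ stand for positive constants, which may change from line to line.

All Banach spaces are complex. We abbreviate the two norms in~\eqref{msw} to $\|T_\dis\|_p$ and $\|T\|_p$. They are computed on finitely supported sequences and on bounded compactly supported functions, respectively. Note that the multiplier of $T_\dis$ is the periodic extension of $m$ from~$Q$.

\begin{definition}
Let $\Omega\subset Q$. By $S_p(\Omega)$ we denote the least constant $C$ such that $\|T_\dis\|_p\le C\|T\|_p$ for all finite-dimensional $X$, $Y$ and all bounded measurable $m:\R^d\to\mathcal L(X,Y)$ vanishing outside~$\Omega$. If only $X=\C$ and $Y=\ell_\infty^J$, $J\in\N$, are allowed, we write $S_p^{\max}(\Omega)$. If only $X=Y=\C$ is allowed, we write $S_p^{\rm sc}(\Omega)$.
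\end{definition}

Clearly, $S_p^{\rm sc}\le S_p^{\max}\le S_p$, and these constants increase with $\Omega$. Moreover,
\begin{equation}\label{tt}
S_2^{\max}(\Omega)^2\le S_2(\Omega).
\end{equation}
Indeed, if $m$ takes values in $\mathcal L(\C,\ell_\infty^J)$, then the multiplier $mm^*$ takes values in $\mathcal L(\ell_1^J,\ell_\infty^J)$ and generates the operators $TT^*$ and $T_\dis T_\dis^*$. It remains to use the equality $\|UU^*\|=\|U\|^2$, which holds for every operator $U$ defined on a Hilbert space.

For $0<\s\le1$, we put
$$
c_p(\s):=\|\cos\pi\s t\|_{L_p[-\frac12,\frac12]},\qquad c_p:=c_p(1).
$$
Thus, $c_1=2/\pi$, $c_2=2^{-1/2}$, and $c_\infty=1$. To pass from real to complex functions, we will use the identity
\begin{equation}\label{rot}
\frac1{2\pi}\int_0^{2\pi}|\operatorname{Re}(\ee^{\ii\theta}z)|^p\dd\theta=c_p^p|z|^p,\quad z\in\C,
\end{equation}
with the usual modification for $p=\infty$.

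For $N\in\N$, the groups $\T_N^d=\R^d/N\Z^d$ and $\Z_N^d=\Z^d/N\Z^d$ carry their Haar \emph{probability} measures. Let $\mathcal T_N(\Omega)$ be the set of trigonometric polynomials
$$
P(x)=\sum_{\lambda\in N^{-1}\Z^d\,\cap\,\operatorname{int}\Omega}P_\lambda\ee^{2\pi\ii(\lambda,x)}
$$
with scalar or operator coefficients. The $L_p$-norms of the operators of convolution with $P$ on $\T_N^d$ and on $\Z_N^d$ are denoted by $\|P\|_{p,\T}$ and $\|P\|_{p,\Z}$.

For a function $F$ on $\T_N^d$, we set
$$
F^\circ(x):=\frac1{N^d}\sum_{s\in\Z_N^d}|F(x+s)|,\qquad
\|F\|_{\mathcal L_p}:=\|F^\circ\|_{L_p(Q)}=\|F^\circ\|_{L_p(\T_N^d)}.
$$
For a bounded scalar function $k$ on $\T_N^d$, we define the seminorm
$$
[k]_p:=\sup\bigg\{\Big|\int_{\T_N^d}\int_{\T_N^d}k(x-y)F(y)H(x)\dd y\dd x\Big|\,:\,
\|F\|_{\mathcal L_p}\le1,\ \|H\|_{\mathcal L_q}\le1\bigg\}.
$$
The norm $\|F\|_{\mathcal L_p}$ depends only on $|F|$. Hence $[k]_p$ does not change when $k$ is multiplied by a character of $\T_N^d$, and $|k|\le k^\sharp$ implies $[k]_p\le[k^\sharp]_p$. If $k^\sharp$ is $\Z^d$-periodic, then $|F|$ and $|H|$ can be replaced by $F^\circ$ and $H^\circ$ in the integral with the kernel $k^\sharp$. Therefore, by Young's inequality,
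\begin{equation}\label{maj}
[k]_p\le\int_Qk^\sharp(x)\dd x\quad\text{if $|k|\le k^\sharp$ and $k^\sharp$ is $\Z^d$-periodic.}
\end{equation}
In particular, $[k]_p\le\sup|k|$.

\section{Auxiliary results}

All our upper estimates for $S_p(\Omega)$ come from the following lemma.

\begin{lemma}\label{up}
Let $\vp$ and $\w\vp$ be bounded functions supported in $Q$, and let $\mu$ be a finite measure on $\R^d$. Suppose that
\begin{equation}\label{comp}
\h\mu(\xi)\,\h\vp(\xi)\,\h{\w\vp}(\xi)=1\quad\text{for all}\quad\xi\in\Omega.
\end{equation}
Then $S_p(\Omega)\le\|\mu\|\,\|\vp\|_p\,\|\w\vp\|_q$.
\end{lemma}

\begin{proof}
For a finitely supported sequence $a$, put $f=\sum_la(l)\vp(\cdot-l)$ and $g=\mu*Tf$. The translates of $\vp$ do not overlap, so $\|f\|_p=\|\vp\|_p\|a\|_{\ell_p}$. By~\eqref{comp}, the continuous $L_2$-functions $\w\vp*\mu*K*\vp$ and $K$ have the same Fourier transform, and hence they coincide. It follows that $T_\dis a(n)=(\w\vp*g)(n)$ for all $n\in\Z^d$. By H\"older's inequality,
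$$
\|T_\dis a(n)\|_Y\le\|\w\vp\|_q\|g\|_{L_p(n+Q;Y)}.
$$
Taking the $\ell_p$-norm in $n$, we get
$$
\|T_\dis a\|_{\ell_p}\le\|\w\vp\|_q\|g\|_p\le\|\w\vp\|_q\,\|\mu\|\,\|T\|_p\,\|\vp\|_p\,\|a\|_{\ell_p}.\qedhere
$$
\end{proof}

To construct $\mu$, we need a classical fact on the Fourier coefficients of convex functions (cf.~\cite{DL,HL}). We include its short proof.

\begin{lemma}\label{conv}
Let $h\in C^2[-b,b]$ be even, positive, and convex. Then there is a measure $\mu$ on $\R$ such that $\h\mu=h$ on $[-b,b]$ and $\|\mu\|=h(b)$.
\end{lemma}

\begin{proof}
Let $\alpha_j=\frac1{2b}\int_{-b}^bh(t)\cos(\pi jt/b)\dd t$, $j\in\Z$. Then $\alpha_0>0$. For $j\ne0$, two integrations by parts give
$$
(-1)^j\alpha_j=\frac b{2\pi^2j^2}\int_{-b}^bh''(t)\Big(1-(-1)^j\cos\frac{\pi jt}b\Big)\dd t\ge0.
$$
Thus, the Fourier series of $h$ converges absolutely, and $\sum_j|\alpha_j|=\sum_j(-1)^j\alpha_j=h(b)$. We take $\mu=\sum_j\alpha_j\delta_{j/(2b)}$.
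\end{proof}

\begin{corollary}\label{corup}
For $0<\s\le1$, we have $S_p(\s Q)\le\big(c_p(\s)c_q(\s)\big)^{-d}$.
\end{corollary}

\begin{proof}
Let $u$ and $v$ be bounded, even, non-negative functions supported in $[-\frac12,\frac12]$ and having positive integrals. The function $\h u(\xi)=\int u(t)\cos2\pi t\xi\dd t$ is positive and concave for $|\xi|\le\frac12$, and so is $\h v$. Hence $h=1/(\h u\,\h v)$ is logarithmically convex, and therefore convex, on this interval. We apply Lemma~\ref{conv} with $b=\s/2$, and then Lemma~\ref{up} to the $d$-fold tensor powers of $u$, $v$, and $\mu$. This yields
$$
S_p(\s Q)\le\bigg(\frac{\|u\|_p}{\h u(\s/2)}\cdot\frac{\|v\|_q}{\h v(\s/2)}\bigg)^d.
$$
Since $\h u(\s/2)=\int u(t)\cos\pi\s t\dd t$, the supremum of $\h u(\s/2)/\|u\|_p$ over the admissible $u$ equals $c_q(\s)$. It is attained at $u(t)=\cos^{q-1}\pi\s t$, $|t|\le\frac12$, if $p>1$, and it is approached by $u=\chi_{[-\ve,\ve]}$, $\ve\to0$, if $p=1$. In the same way, the supremum of $\h v(\s/2)/\|v\|_q$ equals $c_p(\s)$.
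\end{proof}

We turn to estimates from below. The next lemma reduces them to the choice of one scalar polynomial.

\begin{lemma}\label{low}
Let $k\in\mathcal T_N(\Omega)$ be a scalar polynomial. Then
\begin{equation}\label{low1}
|k(0)|\le S_p(\Omega)\,[k]_p.
\end{equation}
If the coefficients of $k$ are non-negative, then also
\begin{equation}\label{low2}
k(0)\le S_2^{\max}(\Omega)^2\,[k]_2.
\end{equation}
\end{lemma}

For its proof, we first pass to the periodic setting by an argument of de Leeuw type (cf.~\cite{deL,Jo}).

\begin{lemma}\label{per}
Let $X$ and $Y$ be fixed. Suppose that $\|T_\dis\|_p\le S\|T\|_p$ for all smooth $\mathcal L(X,Y)$-valued multipliers supported in $\Omega$. Then $\|P\|_{p,\Z}\le S\|P\|_{p,\T}$ for every $P\in\mathcal T_N(\Omega)$ with coefficients in $\mathcal L(X,Y)$.
\end{lemma}

\begin{proof}
Take a Schwartz function $w\ge0$ with $\int w=1$ and with compact spectrum. Put $w_\ve(x)=\ve^dw(\ve x)$ and $K=w_\ve P$. For small $\ve$, the function $\h K$ is smooth and supported in $\Omega$, and by the Poisson summation formula,
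\begin{equation}\label{pois}
N^d\sum_{l\in\Z^d}w_\ve(x+Nl)=1,\quad x\in\R^d.
\end{equation}

Write $x=Nj+u$ and $y=Nl+v$, where $j,l\in\Z^d$ and $u,v\in[0,N)^d$. We have
$$
|w_\ve(x-y)-w_\ve(N(j-l))|\le C\ve^{d+1}(1+\ve|x-y|)^{-d-1}
$$
with $C$ independent of $\ve$. Hence $T$ differs by an operator of norm $O(\ve)$ from
$$
T'f(Nj+u)=\sum_{l\in\Z^d}N^dw_\ve(N(j-l))\,(P*f_l)(u),\qquad f_l(v)=f(Nl+v),
$$
where the convolution is taken on $\T_N^d$. Young's inequality and~\eqref{pois} give $\|T'\|_p\le\|P\|_{p,\T}$. Thus, $\|T\|_p\le\|P\|_{p,\T}+O(\ve)$.

Now let $a$ be an $N\Z^d$-periodic sequence. By~\eqref{pois}, the sum $\sum_lK(n-l)a(l)$ equals the convolution of $P$ and $a$ on $\Z_N^d$. Since $K$ is summable on $\Z^d$, applying $T_\dis$ to $a\chi_{[-R,R]^d}$ and letting $R\to\infty$, we obtain $\|P\|_{p,\Z}\le\|T_\dis\|_p$. It remains to let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{low}]
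Let $X=\ell_1$ and $Y=\ell_\infty$ over the index set $\Z_N^d$, with the usual non-normalized norms. Consider the matrix polynomial
$$
P(x)=\big(k(x+s-t)\big)_{s,t\in\Z_N^d}.
$$
Let $a(l)$ be the unit vector of $X$ with index $-l$. Then $a$ has norm $1$ in $L_p(\Z_N^d;X)$, and the $s$-th coordinate of $(P*a)(n)$ is $k(n+s)$. Taking $s=-n$, we see that
\begin{equation}\label{pz}
\|P\|_{p,\Z}\ge|k(0)|.
\end{equation}

Next, let $f=(f_t)$ and $h=(h_s)$ belong to the unit balls of $L_p(\T_N^d;\ell_1)$ and $L_q(\T_N^d;\ell_1)$. A change of variables gives
$$
\int\sum_s(P*f)_s(x)h_s(x)\dd x=\iint k(x-y)F(y)H(x)\dd y\dd x,
$$
where $F(y)=\sum_tf_t(y-t)$ and $H(x)=\sum_sh_s(x-s)$. Since
$$
F^\circ(y)\le\frac1{N^d}\sum_{s,t}|f_t(y+s-t)|=\frac1{N^d}\sum_s\|f(y+s)\|_{\ell_1},
$$
we have $\|F\|_{\mathcal L_p}\le1$. Similarly, $\|H\|_{\mathcal L_q}\le1$. By duality,
\begin{equation}\label{pt}
\|P\|_{p,\T}\le[k]_p.
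\end{equation}
Combining~\eqref{pz}, \eqref{pt}, and Lemma~\ref{per}, we get~\eqref{low1}.

To prove~\eqref{low2}, let $g$ be the polynomial whose coefficients are the square roots of those of $k$. Put $R(x)=(g(x+s))_{s\in\Z_N^d}\in\mathcal L(\C,Y)$. The frequencies of $g$ lie in the interior of $Q$, so they are distinct modulo $\Z^d$. Therefore, the identity
$$
\int g(x-z+s)\overline{g(y-z+t)}\dd z=k(x-y+s-t)
$$
holds whether $z$ runs over $\T_N^d$ or over $\Z_N^d$. Thus, on either group, if $U$ is the convolution with $R$, then $UU^*$ is the convolution with $P$. By~\eqref{pz} and~\eqref{pt},
$$
\|R\|_{2,\Z}^2\ge k(0)\quad\text{and}\quad\|R\|_{2,\T}^2\le[k]_2.
$$
Applying Lemma~\ref{per} to $R$, we complete the proof.
\end{proof}

For cubes, we would like to apply Lemma~\ref{low} to
$$
k_\nu(x):=\prod_{i=1}^d\cos\frac{\pi x_i}\nu,\quad\nu\in\N.
$$
However, the frequencies of $k_\nu$ are the vertices of $\nu^{-1}Q$, and for $\nu=1$ they are all congruent modulo $\Z^d$. The next lemma shows that they can be moved inside the cube at no cost. We use the sums from Fej\'er's example of a divergent Fourier series.

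\begin{lemma}\label{fej}
Let $\nu\in\N$ and $\gamma>0$. Suppose that $[k_\nu]_p\le\gamma$ on $\T_N^d$ for every $N\in2\nu\N$. Then $S_p(\nu^{-1}Q)\ge1/\gamma$. If $p=2$, then also $S_2^{\max}(\nu^{-1}Q)^2\ge1/\gamma$.
\end{lemma}

\begin{proof}
Let $n\in\N$, $N=2\nu n$, and $h_n=\sum_{j=1}^n1/j$. Put
$$
\kappa(t)=\frac1{h_n}\sum_{j=1}^n\frac1j\cos\frac{2\pi(n-j)t}N,\qquad
L(t)=\frac1{h_n}\sum_{j=1}^n\frac1j\cos\frac{2\pi jt}N.
$$
The polynomial $k(x)=\prod_i\kappa(x_i)$ belongs to $\mathcal T_N(\nu^{-1}Q)$, has non-negative coefficients, and satisfies $k(0)=1$. The sums $\sum_{j\le n}j^{-1}\sin j\theta$ are bounded uniformly in $n$ and $\theta$ (see, e.g.,~\cite[Ch.~II, \S9]{Zy}). Hence
$$
\Big|\kappa(t)-L(t)\cos\frac{\pi t}\nu\Big|
=\frac1{h_n}\Big|\sin\frac{\pi t}\nu\sum_{j=1}^n\frac1j\sin\frac{2\pi jt}N\Big|\le\frac C{h_n}.
$$
Since $|\kappa|\le1$ and $|L|\le1$, it follows that
$$
\Big|k(x)-k_\nu(x)\prod_{i=1}^dL(x_i)\Big|\le\frac{Cd}{h_n}.
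$$
The function $\prod_iL(x_i)$ is a convex combination of characters of $\T_N^d$, so multiplication by it does not increase $[\,\cdot\,]_p$. Thus, $[k]_p\le\gamma+Cd/h_n$. We apply Lemma~\ref{low} and let $n\to\infty$.
\end{proof}

Finally, we need the norm of the operator with a cosine kernel.

\begin{lemma}\label{cos}
Let $\alpha>0$, $\tau\in\R$, and let $I$ be an interval with $\alpha|I|\in\pi\N$, equipped with the normalized Lebesgue measure. Then the integral operator with the kernel $\prod_{i=1}^d\cos(\alpha(x_i-y_i)+\tau)$ has norm at most $(c_pc_q)^d$ on $L_p(I^d)$.
\end{lemma}

\begin{proof}
Acting in one variable at a time, we may assume that $d=1$. By~\eqref{rot}, it suffices to consider real functions $u$. Write $\int_Iu(y)\ee^{\ii\alpha y}\dd y=A\ee^{\ii\theta}$ with $A\ge0$. The image of $u$ is $A\cos(\alpha x+\tau-\theta)$, and its norm equals $Ac_p$. At the same time,
$$
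A=\int_Iu(y)\cos(\alpha y-\theta)\dd y\le c_q\|u\|_p.\qedhere
$$
\end{proof}

\section{Main results}

\subsection{Sharp constants for the fundamental cube}

In this subsection, we show that the estimates of Section~3 meet for $\Omega=Q$.

\begin{theorem}\label{th1}
Let $1\le p\le\infty$, $1/p+1/q=1$, and $d\in\N$. Then
$$
S_p(Q)=(c_pc_q)^{-d}.
$$
In particular, $S_1(Q)=S_\infty(Q)=(\pi/2)^d$, and the least constant for which~\eqref{msw} holds for all $p$, $X$, and $Y$ is $S_2(Q)=2^d$.
\end{theorem}

\begin{proof}
The upper estimate is Corollary~\ref{corup} with $\s=1$. By Lemma~\ref{fej}, the lower estimate will follow once we show that
\begin{equation}\label{k1}
[k_1]_p\le(c_pc_q)^d\quad\text{for every even }N.
\end{equation}
For $s\in\Z^d$, we have $k_1(x+s)=(-1)^{s_1+\dots+s_d}k_1(x)$. Given a function $F$ on $\T_N^d$, put
$$
F^\flat(y)=\frac1{N^d}\sum_{s\in\Z_N^d}(-1)^{s_1+\dots+s_d}F(y+s),\quad y\in Q.
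$$
Then $|F^\flat|\le F^\circ$, and so $\|F^\flat\|_{L_p(Q)}\le\|F\|_{\mathcal L_p}$. Splitting $\T_N^d$ into the cubes $s+Q$, we derive
$$
\int_{\T_N^d}\int_{\T_N^d}k_1(x-y)F(y)H(x)\dd y\dd x=\int_Q\int_Qk_1(x-y)F^\flat(y)H^\flat(x)\dd y\dd x.
$$
Now~\eqref{k1} follows from Lemma~\ref{cos} with $\alpha=\pi$, $\tau=0$, and $I=[-\frac12,\frac12]$.

The last assertion holds because $c_pc_q\ge c_2^2=1/2$ by H\"older's inequality.
\end{proof}

The same argument gives the sharp constant for maximal operators in the case $p=2$.

\begin{theorem}\label{th2}
Let $d\in\N$. Then $S_2^{\max}(Q)=2^{d/2}$. In other words, if the functions $K_1,\dots,K_J$ have bounded Fourier transforms supported in $Q$ and
$$
\Big\|\max_j|K_j*f|\Big\|_{L_2(\R^d)}\le\|f\|_{L_2(\R^d)}\quad\text{for all}\quad f\in L_2(\R^d),
$$
then
$$
\Big\|\max_j\Big|\sum_{l\in\Z^d}K_j(\cdot-l)a(l)\Big|\Big\|_{\ell_2(\Z^d)}\le2^{d/2}\|a\|_{\ell_2(\Z^d)}\quad\text{for all}\quad a\in\ell_2(\Z^d),
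$$
and no smaller constant serves for all such families.
\end{theorem}

\begin{proof}
The upper estimate follows from~\eqref{tt} and Theorem~\ref{th1}. The lower estimate follows from~\eqref{k1} with $p=2$ and the second assertion of Lemma~\ref{fej}.
\end{proof}

\begin{remark}
In the circle method, the sampling principle is applied to $\sum_{n\in\Z^d}m(\xi-n/\nu)$, where $\nu\in\N$ and $m$ is supported in $\nu^{-1}Q$, see~\cite[Corollary~2.1]{MSW}. The corresponding operator acts on each coset of $\nu\Z^d$ as the operator $T_\dis$ generated by $m(\cdot/\nu)$. Since dilations preserve multiplier norms on $\R^d$, the constants in Theorems~\ref{th1} and~\ref{th2} are also the best ones in this form of the principle, for every $\nu$.
\end{remark}

\subsection{Estimates for multipliers supported in smaller cubes}

One may try to avoid the dependence on $d$ by shrinking the support of $m$. The next result shows that this succeeds precisely when the side of the cube is $O(d^{-1/2})$.

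\begin{theorem}\label{th3}
Let $1\le p\le\infty$, $0<\s\le1$, and $d\in\N$. Then
$$
\ee^{d\s^2/10}\le S_p(\s Q)\le\ee^{d\s^2}.
$$
The same two inequalities hold for $S_2^{\max}(\s Q)^2$.
\end{theorem}

\begin{proof}
We have $c_1(\s)=\frac{\sin(\pi\s/2)}{\pi\s/2}$. By Euler's product, $-\log c_1(\s)$ is a power series in $\s^2$ with positive coefficients and the first term $\pi^2\s^2/24$. Therefore,
\begin{equation}\label{c1}
\frac{\pi^2}{24}\s^2\le-\log c_1(\s)\le\s^2\log\frac\pi2\le\frac{\s^2}2.
\end{equation}
Since $c_p(\s)c_q(\s)\ge c_1(\s)^2$, the upper estimates follow from Corollary~\ref{corup} and~\eqref{tt}.

Let $\nu=\lceil1/\s\rceil$, so that $\s/2\le1/\nu\le\s$. For all $t\in\R$,
$$
\Big|\cos\frac{\pi t}\nu\Big|=\cos\frac{\pi\dist(t,\nu\Z)}\nu\le\cos\frac{\pi\dist(t,\Z)}\nu.
$$
By~\eqref{maj} and~\eqref{c1}, we obtain $[k_\nu]_p\le c_1(1/\nu)^d\le\ee^{-\pi^2d\s^2/96}$. Since $\pi^2/96>1/10$, Lemma~\ref{fej} gives the lower estimates.
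\end{proof}

For scalar multipliers, $S_2^{\rm sc}(\s Q)=1$ by Plancherel's theorem. For all other $p$, the growth in $d$ is again exponential, but the critical size of the cube is different.

\begin{theorem}\label{th4}
Let $1\le p\le\infty$, $p\ne2$, $1/p+1/q=1$, and $r=\min(p,q)$. Then, for all $0<\s\le1$ and $d\in\N$,
$$
\exp\big(c\,d\s^{1+r}\big)\le S_p^{\rm sc}(\s Q)\le\exp\big(C\,d\s^{1+r}\big),
$$
where the positive constants $c$ and $C$ depend only on $p$.
\end{theorem}

The upper estimate rests on a Plancherel--P\'olya inequality with a constant close to~$1$.

\begin{lemma}\label{pp}
Let $1\le s<\infty$, $\beta=1+\min(s,2)$, and $0<\s\le1$. Then, for any continuous $g\in L_s(\R)$ with spectrum in $[-\s/2,\s/2]$, we have
$$
\sum_{n\in\Z}|g(n)|^s\le(1+C\s^\beta)\|g\|_s^s,
$$
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Fix a smooth function $\eta\ge0$ supported in $[-1,1]$ such that $\sum_{j\in\Z}\eta(\cdot-j)=1$. Let $u$ be a smooth real function with $|u^{(i)}|\le1$ on $[-1,1]$ for $0\le i\le3$. For $|\xi|\ge1$ and $\Phi\in C[-1,1]$, put
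$$
J(\Phi)=\int_{-1}^1\eta(x)\Phi(u(x))\ee^{-2\pi\ii\xi x}\dd x.
$$
First, we show that
\begin{equation}\label{loc}
|J(|t|^s)|\le C|\xi|^{-\beta}.
\end{equation}

If $W\in C[-1,1]$ and $V(t)=\int_{-1}^t|W|$, then integration by parts gives
\begin{equation}\label{ibp}
\int\eta\,|W(u)|\,(u')^2\dd x=-\int(\eta u')'\,V(u)\dd x\le C\|W\|_{L_1[-1,1]}.
\end{equation}
Let $\Phi$ be smooth and $i\in\{2,3\}$. The derivative $(\eta\,\Phi(u))^{(i)}$ is the sum of $\eta\,\Phi^{(i)}(u)(u')^i$ and of terms bounded by $C\max_{l<i}\|\Phi^{(l)}\|_\infty$. By~\eqref{ibp}, its $L_1$-norm does not exceed $C\|\Phi\|_{W_1^i}$, where $W_1^i$ is the Sobolev space on $[-1,1]$. Hence
\begin{equation}\label{sob}
|J(\Phi)|\le C|\xi|^{-i}\|\Phi\|_{W_1^i},\quad i=2,3,
\end{equation}
and by density this holds for all $\Phi\in W_1^i$.

If $s\ge2$, then $|t|^s\in W_1^3$. If $s=1$, then $|t|$ is the uniform limit of the functions $(t^2+\ve^2)^{1/2}$, which are bounded in $W_1^2$. In both cases, \eqref{loc} follows from~\eqref{sob}. If $1<s<2$, we take a smooth function $\zeta$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then
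$$
\big\||t|^s\zeta(\xi t)\big\|_{W_1^2}\le C|\xi|^{1-s},\qquad
\big\||t|^s(1-\zeta(\xi t))\big\|_{W_1^3}\le C|\xi|^{2-s},
$$
and~\eqref{sob} again implies~\eqref{loc}.

By~\eqref{rot}, we may assume that $g$ is real. The function $G(x)=g(x/\s)$ has spectrum in $[-\frac12,\frac12]$, so $G=G*\psi$ for a fixed Schwartz function $\psi$. By H\"older's inequality, the numbers
$$
M_j=\max_{0\le i\le3}\ \max_{|x-j|\le1}|G^{(i)}(x)|
$$
satisfy $\sum_jM_j^s\le C\|G\|_s^s$. Applying~\eqref{loc} to $u=G(\cdot+j)/M_j$ and summing over $j$, we get $|\h{|G|^s}(\xi)|\le C|\xi|^{-\beta}\|G\|_s^s$ for $|\xi|\ge1$. After rescaling, this gives
$$
\big|\h{|g|^s}(l)\big|\le C(\s/|l|)^\beta\|g\|_s^s,\quad l\in\Z\setminus\{0\}.
$$
The series $\sum_n|g(x+n)|^s$ converges uniformly on $[0,1]$, and we have just shown that the Fourier series of its sum converges absolutely. Evaluating it at $x=0$, we prove the lemma.
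\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $g$ be a bounded continuous function on $\R^d$ with spectrum in $\s Q$. Applying Lemma~\ref{pp} in each variable, we obtain
\begin{equation}\label{ppd}
\|g\|_{\ell_s(\Z^d)}\le b\,\|g\|_{L_s(\R^d)},\quad s\in\{p,q\},\qquad b=\exp(Cd\s^{1+r}).
\end{equation}
For $s=\infty$, this is trivial. Let $a$ be finitely supported and $g=\sum_la(l)K(\cdot-l)$. The transpose $T^t$ of $T$ is the convolution with $K(-\cdot)$. For any bounded compactly supported $h$, inequality~\eqref{ppd} gives
$$
\Big|\int gh\Big|=\Big|\sum_la(l)\,T^th(l)\Big|\le b\,\|a\|_{\ell_p}\|T^th\|_q\le b\,\|a\|_{\ell_p}\|T\|_p\|h\|_q.
$$
Thus, $\|g\|_p\le b\|T\|_p\|a\|_{\ell_p}$. Since $T_\dis a$ is the restriction of $g$ to $\Z^d$, a second application of~\eqref{ppd} yields $\|T_\dis\|_p\le b^2\|T\|_p$.

Now we prove the estimate from below. Let $\nu=\lfloor1/\s\rfloor+1$ and $N=2\nu$, so that $\s/2\le1/\nu<\s$. Denote by $D_s(\theta)$ the norm of $n\mapsto\cos(\pi n/\nu+\theta)$ in $L_s(\Z_N)$, and let $\theta_s$ be a point where $D_s$ attains its maximum. By duality, there is a real function $a$ with $\|a\|_{L_p(\Z_N)}=1$ such that
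$$
z:=\frac1N\sum_{l\in\Z_N}a(l)\ee^{-\pi\ii l/\nu}\quad\text{satisfies}\quad|z|\ge D_q(\theta_q).
$$
Put $\tau=\theta_p-\arg z$. The convolution of $\cos(\pi\cdot/\nu+\tau)$ and $a$ on $\Z_N$ equals $|z|\cos(\pi n/\nu+\theta_p)$. Hence the polynomial $P(x)=\prod_i\cos(\pi x_i/\nu+\tau)$, which belongs to $\mathcal T_N(\s Q)$, satisfies
$$
\|P\|_{p,\Z}\ge\big(D_p(\theta_p)D_q(\theta_q)\big)^d.
$$
By Lemma~\ref{cos}, $\|P\|_{p,\T}\le(c_pc_q)^d$. Thus, Lemma~\ref{per} implies that
\begin{equation}\label{scl}
S_p^{\rm sc}(\s Q)\ge\bigg(\frac{D_p(\theta_p)}{c_p}\cdot\frac{D_q(\theta_q)}{c_q}\bigg)^d.
\end{equation}

For $s<\infty$, the mean value of $D_s^s$ is $c_s^s$, and so $D_s(\theta_s)\ge c_s$. The last inequality is also true for $s=\infty$. For $s=r$, we use the classical expansion
$$
|\cos\theta|^r=\sum_{l\in\Z}\gamma_l\ee^{2\ii l\theta},\qquad
\gamma_l=\frac{2^{-r}\Gamma(r+1)}{\Gamma(1+\frac r2+l)\Gamma(1+\frac r2-l)},
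$$
which gives $D_r(\theta)^r=\sum_l\gamma_{l\nu}\ee^{2\ii l\nu\theta}$. The Fourier coefficients of the non-negative function $D_r(\theta_r)^r-D_r^r$ are bounded in modulus by its mean value. Using the reflection formula and the condition $1\le r<2$, we derive
$$
D_r(\theta_r)^r-c_r^r\ge|\gamma_\nu|
=\frac{\Gamma(r+1)\sin\frac{\pi r}2}{2^r\pi}\cdot\frac{\Gamma(\nu-\frac r2)}{\Gamma(\nu+1+\frac r2)}\ge c\,\nu^{-1-r}.
$$
Together with~\eqref{scl}, this proves the theorem.
\end{proof}

\begin{corollary}
For every $1\le p\le\infty$ and every fixed $0<\s\le1$, the constant $S_p^{\max}(\s Q)$ grows exponentially as $d\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th3} if $p=2$, and Theorem~\ref{th4} otherwise.
\end{proof}

\subsection{Estimates for multipliers supported in a ball}

For Euclidean balls, Lemmas~\ref{up} and~\ref{low} give matching logarithmic asymptotics.

\begin{theorem}\label{th5}
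Let $1\le p\le\infty$ and $0<\rho\le1/2$. Then
$$
\lim_{d\to\infty}\frac{\log S_p(B_\rho)}{\sqrt d}=2\pi\rho\sqrt{\beta_p},\qquad
\beta_p:=\begin{cases}1/6,&1<p<\infty,\\ 1/12,&p=1,\,\infty.\end{cases}
$$
\end{theorem}

In the proof, we will use the following case of Hoeffding's inequality~\cite{Ho}: if $V_1,\dots,V_n$ are independent random variables with values in $[0,1]$ and with mean $v$, then
\begin{equation}\label{hoef}
\mathbb P\big(V_1+\dots+V_n\le n(v-t)\big)\le\ee^{-2nt^2},\quad t>0.
\end{equation}

\begin{lemma}\label{ball}
Let $0<\beta<\beta_p$, $R=\sqrt{\beta d}$, and $N>4R$. Denote by $U$ the image of the ball $\{|x|<R\}$ in $\T_N^d$. Then $[\chi_U]_p\le\ee^{-cd}$, where $c>0$ depends only on $p$ and $\beta$.
\end{lemma}

\begin{proof}
If $p=1$ or $p=\infty$, then by~\eqref{maj}, $[\chi_U]_p$ does not exceed the measure of the set $\{x\in Q:|x|^2<\beta d\}$. Since $\beta<1/12=\int_{-1/2}^{1/2}t^2\dd t$, it remains to apply~\eqref{hoef}.

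Let $1<p<\infty$, and let $F,H\ge0$ satisfy $\|F\|_{\mathcal L_p}\le1$ and $\|H\|_{\mathcal L_q}\le1$. We define a random point $\mathbf x=x+s$ of $\T_N^d$ by choosing $x$ uniformly in $Q$ and then choosing $s\in\Z_N^d$ with probability $N^{-d}H(x+s)/H^\circ(x)$. If $H^\circ(x)=0$, we take $s=0$. Independently, we define $\mathbf y=y+t$ in the same way by means of $F$. Let $\omega(x,y)$ be the conditional probability of the event $\mathbf x-\mathbf y\in U$ given $x$ and $y$, and let $\ve=\int_Q\int_Q\omega$ be its total probability. Since $0\le\omega\le1$, H\"older's inequality with the exponents $\max(p,q)$ and $\min(p,q)$ gives
$$
\iint\chi_U(x-y)F(y)H(x)\dd y\dd x=\int_Q\int_Q\omega(x,y)F^\circ(y)H^\circ(x)\dd y\dd x\le\ve^{1/\max(p,q)}.
$$
Thus, it suffices to show that $\ve\le\ee^{-cd}$.

Let $\mathbf x_1,\dots,\mathbf x_n$ and $\mathbf y_1,\dots,\mathbf y_n$ be independent copies of $\mathbf x$ and $\mathbf y$. Consider the event $\mathcal A$ that $\mathbf x_i-\mathbf y_j\in U$ for all $i$ and $j$. Two applications of Jensen's inequality, as in the K\H ov\'ari--S\'os--Tur\'an argument, yield
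\begin{equation}\label{kst}
\mathbb P(\mathcal A)\ge\mathbb P\big(\mathbf x_1-\mathbf y_j\in U\text{ for all }j\big)^n\ge\ve^{n^2}.
\end{equation}
Suppose that $\mathcal A$ occurs. We choose representatives $x_i,y_j\in\R^d$ of our points such that $|y_j-x_1|<R$ and $|x_i-y_1|<R$ for all $i$ and $j$. Then $|x_i-y_j|<3R$ and $\dist(x_i-y_j,N\Z^d)<R$. Since $N>4R$, it follows that $|x_i-y_j|<R$. Denoting the arithmetic means by $\bar x$ and $\bar y$, we obtain
\begin{equation}\label{var}
\beta d>\frac1{n^2}\sum_{i,j}|x_i-y_j|^2\ge\frac1n\sum_i|x_i-\bar x|^2+\frac1n\sum_j|y_j-\bar y|^2.
\end{equation}

Put
$$
V(t_1,\dots,t_n)=\min_{\theta\in\R}\frac1n\sum_{i=1}^n\dist(t_i-\theta,\Z)^2.
$$
The right-hand side of~\eqref{var} is at least
\begin{equation}\label{sumV}
\sum_{l=1}^dV(\mathbf x_{1,l},\dots,\mathbf x_{n,l})+\sum_{l=1}^dV(\mathbf y_{1,l},\dots,\mathbf y_{n,l}),
\end{equation}
where $l$ numbers the coordinates. Modulo $\Z^d$, the points $\mathbf x_i$ and $\mathbf y_j$ are independent and uniformly distributed. Hence the $2d$ terms in~\eqref{sumV} are independent and identically distributed, with values in $[0,\frac14]$. Their mean $v_n$ depends only on $n$, and $v_n\to1/12$ as $n\to\infty$. Indeed, the law of large numbers holds uniformly in $\theta$, because the function $\dist(\cdot,\Z)^2$ is Lipschitz and periodic. Since $\beta<1/6$, we can fix $n=n(\beta)$ with $v_n>\beta/2$. By~\eqref{hoef},
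$$
\mathbb P(\mathcal A)\le\exp\big(-4d(v_n-\beta/2)^2\big).
$$
In view of~\eqref{kst}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
We start with the estimate from above. Let $\vp=\delta^{-d}\chi_{\delta Q}$ and $\w\vp=\chi_Q$, where $\delta=1$ if $1<p<\infty$, and $\delta\in(0,1]$ is arbitrary if $p=1$. For $p=\infty$, we interchange the two functions used for $p=1$. In all cases, $\|\vp\|_p\|\w\vp\|_q=1$.

A random variable $L$ with the logistic density $\ee^t(1+\ee^t)^{-2}$ is symmetric and satisfies
$$
\E\,\ee^{\xi L}=\frac{\pi\xi}{\sin\pi\xi},\quad|\xi|<1,\qquad\E L^2=\frac{\pi^2}3.
$$
Let $Z$ be a random vector with independent coordinates distributed as $\delta L+L'$, where $L'$ is an independent copy of $L$. Then
$$
\frac1{\h\vp(\xi)\,\h{\w\vp}(\xi)}=\E\cosh(Z,\xi),\quad\xi\in Q.
$$
For $z\ne0$, we apply Lemma~\ref{conv} to $h(t)=\cosh(|z|t)$ with $b=\rho$, and we carry the resulting measure to $\R^d$ by the map $t\mapsto tz/|z|$. This gives a measure $\mu_z$, depending measurably on $z$, such that $\|\mu_z\|=\cosh\rho|z|$ and $\h{\mu_z}(\xi)=\cosh(z,\xi)$ on $B_\rho$. Lemma~\ref{up} with $\mu=\E\mu_Z$ yields
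\begin{equation}\label{eZ}
S_p(B_\rho)\le\E\,\ee^{\rho|Z|}.
\end{equation}

Let $v=\E Z_1^2=(1+\delta^2)\pi^2/3$, $A=\sqrt{vd}$, and $\psi_A(t)=\min\{t^2/(2A),|t|\}$. Write $z=z'+z''$, where $z'$ contains the coordinates of modulus at most $2A$. Then
$$
|z|\le\frac A2+\frac{|z'|^2}{2A}+\sum_i|z_i''|=\frac A2+\sum_i\psi_A(z_i).
$$
As $A\to\infty$, the variables $A(\ee^{\rho\psi_A(Z_1)}-1)$ converge to $\rho Z_1^2/2$. They are dominated by $Z_1^2\ee^{\rho|Z_1|}$, which is integrable since $\rho<1$. Hence $\E\,\ee^{\rho\psi_A(Z_1)}=1+(\rho v/2+o(1))/A$, and~\eqref{eZ} gives
$$
\log S_p(B_\rho)\le\frac{\rho A}2+\frac dA\Big(\frac{\rho v}2+o(1)\Big)
=\bigg(2\pi\rho\sqrt{\frac{1+\delta^2}{12}}+o(1)\bigg)\sqrt d.
$$
This is the required estimate for $1<p<\infty$. For $p=1,\infty$, we let $\delta\to0$ after passing to the upper limit in $d$.

Now we prove the estimate from below. Fix $0<\rho'<\rho$ and $0<\beta<\beta_p$, and put
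$$
R=\sqrt{\beta d},\qquad G(x)=\cos\big(2\pi\rho'\sqrt{|x|^2-R^2}\big),\qquad M=G(0)=\cosh2\pi\rho'R.
$$
We have $|G|\le M$ on $\R^d$ and $|G(x)|\le1$ for $|x|\ge R$. Moreover, $G$ extends to an entire function with $|G(z)|\le\ee^{2\pi\rho'(|z|+R)}$. By the Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz theorems, its spectrum lies in $B_{\rho'}$.

Let $W(x)=\prod_i\big(\frac{\sin\pi x_i}{\pi x_i}\big)^2$ and $N>\max\{4R,\sqrt d/(\rho-\rho')\}$. Consider the Levitan periodization
$$
k(x)=\sum_{l\in\Z^d}G(x+Nl)\,W(x/N+l).
$$
The integrable function $GW(\cdot/N)$ has spectrum in $B_{\rho'}+[-1/N,1/N]^d$, and so $k\in\mathcal T_N(B_\rho)$. Since $\sum_lW(\cdot+l)=1$ and $W(l)=0$ for $l\in\Z^d\setminus\{0\}$, we have $k(0)=M$ and $|k|\le1+M\chi_U$, where $U$ is as in Lemma~\ref{ball}. Lemmas~\ref{low} and~\ref{ball} now imply that
$$
S_p(B_\rho)\ge\frac M{1+M\ee^{-cd}}\ge\frac M2\ge\frac14\exp\big(2\pi\rho'\sqrt{\beta d}\big)
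$$
for all sufficiently large $d$. Letting $d\to\infty$ and then $\rho'\to\rho$ and $\beta\to\beta_p$, we complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~Auscher, M.~J.~Carro, On relations between operators on $\R^N$, $\T^N$ and $\Z^N$, Studia Math. \textbf{101} (1992), 165--182.

\bibitem{BMSW} J.~Bourgain, M.~Mirek, E.~M.~Stein, B.~Wr\'obel, Dimension-free estimates for discrete Hardy--Littlewood averaging operators over the cubes in $\Z^d$, Amer. J. Math. \textbf{141} (2019); arXiv:1804.07679.

\bibitem{DL} D.~L.~Donoho, B.~F.~Logan, Signal recovery and the large sieve, SIAM J. Appl. Math. \textbf{52} (1992), 577--591.

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HL} S.~Husain, F.~Littmann, Concentration inequalities for Paley--Wiener spaces, arXiv:2210.10029.

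\bibitem{IW} A.~D.~Ionescu, S.~Wainger, $L^p$ boundedness of discrete singular Radon transforms, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{JM} R.-Q.~Jia, C.~A.~Micchelli, Using the refinement equations for the construction of pre-wavelets~II: Powers of two, in: Curves and Surfaces, Academic Press, 1991, 209--246.

\bibitem{Jo} M.~Jodeit, Restrictions and extensions of Fourier multipliers, Studia Math. \textbf{34} (1970), 215--226.

\bibitem{KKS} Yu.~Kolomoitsev, A.~Krivoshein, M.~Skopina, Approximation by periodic multivariate quasi-projection operators, J. Math. Anal. Appl. \textbf{489} (2020), 124192.

\bibitem{KP} Yu.~Kolomoitsev, J.~Prestin, Approximation properties of periodic multivariate quasi-interpolation operators, J. Approx. Theory \textbf{270} (2021), 105631.

\bibitem{KMSZ} D.~Kosz, M.~Mirek, W.~S\l omian, J.~Zhang, Remarks on the Ionescu--Wainger multiplier theorem, arXiv:2606.12663.

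\bibitem{deL} K.~de~Leeuw, On $L_p$ multipliers, Ann. of Math. \textbf{81} (1965), 364--379.

\bibitem{MSW} A.~Magyar, E.~M.~Stein, S.~Wainger, Discrete analogues in harmonic analysis: Spherical averages, Ann. of Math. \textbf{155} (2002), 189--208.

\bibitem{MSZ} M.~Mirek, E.~M.~Stein, P.~Zorin-Kranich, Jump inequalities via real interpolation, Math. Ann. \textbf{376} (2020), 797--819.

\bibitem{MSzW} M.~Mirek, T.~Z.~Szarek, B.~Wr\'obel, Dimension-free estimates for discrete maximal functions related to normalized sampled gaussians, arXiv:2503.11259.

\bibitem{No} S.~Norvidas, Concentration of $L^p$-bandlimited functions on discrete sets, Lith. Math. J. \textbf{54} (2014).

\bibitem{PP} M.~Plancherel, G.~P\'olya, Fonctions enti\`eres et int\'egrales de Fourier multiples~II, Comment. Math. Helv. \textbf{10} (1937), 110--163.

\bibitem{Zy} A.~Zygmund, Trigonometric Series, Vol.~I, 2nd ed., Cambridge University Press, 1959.

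\end{thebibliography}

\end{document}
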